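\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Def}{Definition}[section]
\newtheorem{Lema}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conc}{conc}

\title[Robust uniqueness for partially hyperbolic horseshoes]{Robust uniqueness of equilibrium states for partially hyperbolic horseshoes, with the optimal modulus of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rios and Siqueira proved uniqueness of equilibrium states for the projections of the horseshoes of D\'iaz, Horita, Rios and Sambarino, for H\"older potentials whose variation is less than half the topological entropy. We find all moduli of continuity $w$ for which a theorem of this kind holds: they are those with $\liminf_n(\log n)^{-1}\sum_{j<n}w(e^{-j})=0$. For these moduli the variation may be as large as the entropy, and no larger. When the coordinate directions form a dominated splitting, we prove that uniqueness survives every $C^1$-small perturbation of the horseshoe, including those that unfold its heterodimensional cycle. We also describe the equilibrium states of the perturbed maps for potentials of arbitrary variation, and show that the phase transition of Leplaideur, Oliveira and Rios is $C^1$-robust.
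\end{abstract}

\maketitle

\section{Introduction}

Thermodynamic formalism selects invariant measures of a dynamical system by balancing their entropy against the average of a potential.

\begin{Def}
Let $T$ be a continuous map of a compact metric space and $\phi$ a continuous real function on that space. The \emph{free energy} of an invariant probability $\mu$ is $h_\mu(T)+\int\phi\,d\mu$. Its supremum is the \emph{pressure} $P_{top}(T,\phi)$, and the measures that attain it are the \emph{equilibrium states} of $(T,\phi)$.
\end{Def}

By the work of Sinai, Ruelle and Bowen \cite{Bowen}, a H\"older potential on a hyperbolic basic set has exactly one equilibrium state. This conclusion is stable in two ways. It survives $C^1$ perturbations of the map, and it extends to much rougher potentials. Berbee \cite{Berbee} obtained uniqueness beyond summable variations. For expansive systems with specification, Pavlov \cite{Pavlov} showed that it suffices for the distortion of the $n$-th Birkhoff sum to be $o(\log n)$ along a subsequence. Hofbauer's examples \cite{Hofbauer} show that logarithmic distortion is too much.

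We consider both kinds of stability for the three dimensional horseshoes $F$ of D\'iaz, Horita, Rios and Sambarino \cite{DHRS}. These maps have a heterodimensional cycle, are not expansive, and lie on the common boundary of the hyperbolic and the robustly non-hyperbolic systems. Their entropy is $\log\omega$, where $\omega=(1+\sqrt5)/2$. Leplaideur, Oliveira and Rios \cite{LOR} proved that every ergodic measure has negative central exponent, except for the Dirac mass at a fixed point $Q$. They also proved that equilibrium states exist for all continuous potentials, and that the family $t\log\|DF|_{E^c}\|$ has a phase transition.

Arbieto and Prudente \cite{AP} obtained uniqueness for H\"older potentials that depend only on the unstable coordinate. Rios and Siqueira \cite{RS} introduced a two dimensional factor $G$ of $F^{-1}$ and proved uniqueness for $G$ when $\phi$ is H\"older and $\sup\phi-\inf\phi<\frac12\log\omega$. They deduced the same for $F$ when $\phi$ is independent of the unstable coordinate, a restriction later removed by Ramos and Siqueira \cite{RaS}. More recently, Oliveira, Oliveira and Santana \cite{OOS} treated some classes of potentials with large variation, under H\"older assumptions and inequalities on the pressure or the entropy. All these results concern the explicit maps $F$ and $G$.

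Here we give a necessary and sufficient condition on the modulus of continuity for the theorem of \cite{RS} to hold, together with the optimal bound on the variation. We then prove uniqueness on a whole $C^1$ neighborhood of $F$. Maps in this neighborhood are in general not conjugate to $F$. They need not be skew products, and the description of the central exponents in \cite{LOR} does not apply to them. The uniqueness theory on homoclinic classes \cite{BCS1} is not available either, since it requires H\"older derivatives and potentials. For robust uniqueness on certain globally partially hyperbolic diffeomorphisms, see \cite{MP}.

The proofs have two main steps. In the first, we take independent orbits of two equilibrium states and exchange their futures at rare random times. If the exchanges can be detected afterwards, they create more entropy than they cost in energy. This balance is classical in one dimensional statistical mechanics \cite{Thouless}, and it also underlies \cite{Pavlov}. Our version only needs exchanges to be possible on a set of positive measure. In the second step, we show that for equilibrium states of nearby maps the future itinerary cannot locate the central coordinate, except near $Q$. This prevents the two phases from merging when the cycle is unfolded. The way we use convergence of entropy there is in the spirit of \cite{BCS2,BLT}.

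Section~\ref{s.main} contains the definitions and the statements. Section~\ref{s.exist} collects basic facts about $F$. In Section~\ref{s.uniq} we develop the exchange argument, and in Section~\ref{s.A} we complete the proof of Theorem~\ref{A}. Section~\ref{s.pert} deals with the perturbed maps and proves Theorem~\ref{B}. Theorem~\ref{C}, on phase transitions, is proved in Section~\ref{s.C}.

\section{Main results}\label{s.main}

We use the maximum norm on $\R^3$. Let $\tilde R_0=[0,1]^2\times[0,1/6]$ and $\tilde R_1=[0,1]^2\times[5/6,1]$. Fix $0<\rho,\sigma<1/3$, $\beta>6$ and $3<\beta_1<4$, and put
$$f_0(y)=f(y)=\frac{ey}{1+(e-1)y},\qquad f_1(y)=\sigma(1-y).$$
The horseshoe map is
$$F(x,y,z)=\begin{cases}(\rho x,\ f_0(y),\ \beta z)&\text{on }\tilde R_0,\\ (\frac34-\rho x,\ f_1(y),\ \beta_1(z-\frac56))&\text{on }\tilde R_1.\end{cases}$$
We consider it on the maximal invariant set $\Omega$ of $\tilde R_0\cup\tilde R_1$. It fixes $Q=(0,0,0)$ and $P=(0,1,0)$. Its central derivative is the function $c$ given by $c(x,y,z)=f_i'(y)$ on $\tilde R_i$.

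The map $G$ of \cite{RS} is defined on the rectangles
\begin{gather*}
R_1=[0,\rho]\times[0,1]\times\{0\},\qquad R_2=[\tfrac34-\rho,\tfrac34]\times[0,\sigma]\times\{0\},\\
R_3=[0,\rho]\times[0,1]\times\{\tfrac56\}
\end{gather*}
(in \cite{RS}, $R_3$ is translated along the $y$-axis). It sends $(x,y,z)$ to $(x/\rho,f^{-1}(y),0)$ on $R_1\cup R_3$, and to $((\frac34-x)/\rho,1-y/\sigma,\frac56)$ on $R_2$. We consider it on the set $\Lambda$ of points whose forward orbit stays in these rectangles.

A \emph{modulus} is a continuous, non-decreasing, subadditive function $w:[0,\infty)\to[0,\infty)$ with $w(0)=0$. We write $\phi\in C^w$ if $|\phi(X)-\phi(X')|\le Cw(|X-X'|)$ for some $C$ and all $X,X'$.

\begin{Def}
Let $W(n)=\sum_{j=0}^{n-1}w(e^{-j})$. The modulus $w$ is \emph{sublogarithmic} if
\begin{equation}\label{L}
\liminf_{n\to\infty}\frac{W(n)}{\log n}=0.
\end{equation}
A potential is \emph{sublogarithmic} if it belongs to $C^w$ for such a modulus.
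\end{Def}

H\"older moduli, Dini moduli and all moduli with $w(r)=o(1/|\log r|)$ are sublogarithmic. A modulus equal to $1/|\log r|$ near $0$ is not. Condition \eqref{L} is the counterpart of the one in \cite{Pavlov}. The same lower limit appears in the study of freezing in \cite{JLS}.

\begin{maintheorem}\label{A}
Consider either $G:\Lambda\to\Lambda$ or $F:\Omega\to\Omega$. For a modulus $w$, the following are equivalent.
\begin{enumerate}
\item[(a)] $w$ is sublogarithmic.
\item[(b)] Every $\phi\in C^w$ with $\sup\phi-\inf\phi\le\log\omega$ has a unique equilibrium state.
\item[(c)] For some $\eta>0$, every $\phi\in C^w$ with $\sup\phi-\inf\phi\le\eta$ has a unique equilibrium state.
\item[(d)] Every $\phi\in C^w$ has at most one ergodic equilibrium state other than $\delta_Q$.
\end{enumerate}
\end{maintheorem}

When $\phi$ is sublogarithmic and $(F,\phi)$ has an ergodic equilibrium state other than $\delta_Q$, we denote it by $\mu_\phi$.

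\subsection{Perturbations of the horseshoe}

Since $|c|\le e<3$ on $\Omega$, the $z$-direction dominates the other two. For the perturbation results we assume that $\Omega$ is partially hyperbolic in the strong sense that the $y$-direction also dominates the $x$-direction. That is, for some $C_1\ge1$ and $\rho_1>\rho$,
\begin{equation}\label{D}
|c(X)\,c(FX)\cdots c(F^{k-1}X)|\ge\rho_1^k/C_1\qquad\text{for all }X\in\Omega,\ k\ge1.\tag{D}
\end{equation}
This holds whenever $\sigma\ge\rho^2$. Indeed, a visit to $\tilde R_1$ is followed by a visit to $\tilde R_0$ with $y\le1/3$, where $f'>1.09$, and every other factor is at least $1/e>\rho$. We do not know whether the uniqueness statements below remain true without \eqref{D}.

The fixed points lie on the boundary of $\tilde R_0$, so we enlarge the boxes before perturbing. Fix $0<\kappa_0\le1/100$. For $\kappa\in[\kappa_0/2,\kappa_0]$, let $B^\kappa_i$ be the closed $\kappa$-neighborhood of $\tilde R_i$. Put $B^\kappa=B^\kappa_0\cup B^\kappa_1$ and $B=B^{\kappa_0}$, and extend $F$ and $c$ to $B$ by the same formulas. For a map $T:B\to\R^3$ that is $C^1$-close to $F$, let $\Omega(T,\kappa)$ be its maximal invariant set in $B^\kappa$. Under \eqref{D} this set is partially hyperbolic, and we write $\lambda^c(\mu)=\int\log\|DT|_{E^c}\|\,d\mu$. We fix a metric for the weak$^*$ topology on the probabilities on $B$.

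\begin{maintheorem}\label{B}
Assume \eqref{D}. Let $\phi:B\to\R$ be continuous and sublogarithmic on $\Omega$, and let $\eta>0$. There is $\epsilon>0$ such that the following holds whenever $\|T-F\|_{C^1}<\epsilon$, $\kappa\in[\kappa_0/2,\kappa_0]$, and $\psi$ is a continuous potential on $\Omega(T,\kappa)$ with $\sup|\psi-\phi|<\epsilon$.
\begin{enumerate}
\item Every ergodic equilibrium state $\mu$ of $(T,\psi)$ is $\eta$-close to an ergodic equilibrium state of $(F,\phi)$. Either the latter is $\mu_\phi$ and $\lambda^c(\mu)<0$, or it is $\delta_Q$ and $\lambda^c(\mu)>1/2$.
\item If $\psi$ is sublogarithmic, at most one ergodic equilibrium state of $(T,\psi)$ has $\lambda^c<0$. So the equilibrium state of $(T,\psi)$ is unique if $\delta_Q$ is not an equilibrium state of $(F,\phi)$, and in particular if
$$\sup\nolimits_\Omega\phi-\inf\nolimits_\Omega\phi\le\log\omega.$$
\item There is a set $\mathcal E(T)$ of Lebesgue measure less than $\eta$, independent of the potentials, with the following property. If $\kappa\notin\mathcal E(T)$ and $\psi$ is sublogarithmic, at most one ergodic equilibrium state of $(T,\psi)$ has $\lambda^c>0$. Hence there are at most two ergodic equilibrium states.
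\end{enumerate}
\end{maintheorem}

The exceptional set in (3) accounts for orbits that come very close to $\partial B^\kappa$. It cannot be dropped: see Proposition~\ref{p.exc}.

Our last result shows that the constant $\log\omega$ is optimal, and that the phase transition of \cite{LOR} persists on both sides of the bifurcation.

\begin{maintheorem}\label{C}
Let $v>\log\omega$. Each of $F$ and $G$ has a $C^\infty$ potential of variation less than $v$ with two ergodic equilibrium states. Under \eqref{D}, the same is true on $\Omega(T,\kappa)$ for every $T$ sufficiently $C^1$-close to $F$ and every $\kappa\in[\kappa_0/2,\kappa_0]$. For these systems, the function
$$t\mapsto P_{top}\big(T,\,t\log\|DT|_{E^c}\|\big)$$
fails to be differentiable at some $t\in(0,1)$.
\end{maintheorem}

\section{Existence of equilibrium states}\label{s.exist}

We write $X_k=(x_k,y_k,z_k)$ for the $k$-th iterate of $X=(x,y,z)$ under the map being considered. For $X\in\Omega$, let $\xi_k(X)=i$ if $X_k\in\tilde R_i$. The itinerary $\xi=(\xi_k)_{k\in\Z}$ maps $\Omega$ onto the shift $\Sigma$ of sequences that avoid the word $11$, whose entropy is $\log\omega$. We put $\xi^+=(\xi_k)_{k\ge0}$. For a word $u=u_1\dots u_k$, let $f_u=f_{u_k}\circ\dots\circ f_{u_1}$, and let $[u]$ be the set of points such that $\xi^+$ begins with $u$.

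If $X,X'\in\Omega$ have the same symbols at times $-j,\dots,-1$, then $|x-x'|\le\rho^j$. If they have the same symbols at times $0,\dots,j-1$, then $|z-z'|\le3^{-j}$. The coordinate $y$ belongs to each of the nested intervals
$$J_m(X)=f_{\xi_{-m}\dots\xi_{-1}}([0,1]).$$

\begin{Def}
A \emph{coded system} is a homeomorphism $T$ of a compact subset of $B$, together with a continuous map $\xi$ into $\{0,1\}^\Z$ that intertwines $T$ with the shift and preserves the entropy of every invariant measure.
\end{Def}

The entropy of a coded system is an upper semicontinuous function of the measure. So every continuous potential has an equilibrium state, and limits of equilibrium states of uniformly convergent potentials are equilibrium states. As usual, almost every ergodic component of an equilibrium state is an equilibrium state.

\begin{Lema}\label{l.coded}
Suppose that a continuous map $\xi$ intertwines $T$ with the shift. Suppose also that on each fiber of $\xi$ we have $|X-X'|=|y-y'|$ and $T$ is monotone in $y$. Then $(T,\xi)$ is a coded system. In particular, $F:\Omega\to\Omega$ is one.
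\end{Lema}

\begin{proof}
Order an $(n,r)$-separated subset of a fiber by $y$. Every pair of consecutive points is $r$-apart at some time less than $n$. At any given time, at most $2/r$ such pairs are $r$-apart. So the set has at most $1+2n/r$ points, and the fibers have zero entropy. By \cite{LW}, $h_\mu(T)$ is at most the entropy of $\xi_*\mu$ plus the average entropy of the fibers.
\end{proof}

An ergodic measure on $\Omega$ with $\mu([1])=0$ is carried by the segment from $Q$ to $P$, so it is $\delta_Q$ or $\delta_P$. These have central exponents $1$ and $-1$. The next lemma is essentially contained in \cite{LOR}. We include a short proof.

\begin{Lema}\label{l.contr}
Let $\mu$ be ergodic for $F$, with $\mu([1])>0$. Then $\lambda^c(\mu)<0$, and there is $\theta<1$ such that, for $\mu$-almost every $X$,
$$0<y<1,\qquad |J_m(X)|\to0,\qquad \sup_{k\ge0}\theta^{-k}\,\big|f_{\xi_0\dots\xi_{k-1}}([0,1])\big|<\infty.$$
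\end{Lema}

\begin{proof}
Give $(0,1)$ the metric $dy/(y(1-y))$, which is larger than the Euclidean one. In this metric $f_0$ is an isometry. The derivative of $f_1$ has modulus $y/(1-\sigma+\sigma y)$, which is increasing and less than $1$.

Choose a word $u=10^q1$ with $\mu([u])>0$. The map $f_u$ sends $[0,1]$ into the compact interval $[\sigma(1-f^q(\sigma)),\sigma]\subset(0,1)$. It contracts the metric uniformly, because its last symbol is applied at a point $y\le f^q(\sigma)$. Disjoint copies of $u$ occur with positive frequency in the past and in the future of almost every point. All the assertions follow.
\end{proof}

\section{Uniqueness}\label{s.uniq}

We will use the following comparison. For $C>0$ and $0<\theta<1$ there is $C'$ such that
\begin{equation}\label{e.comp}
W(n)/C'\le\sum_{j<n}w(C\theta^j)\le C'\,W(n)\qquad\text{for all }n.
\end{equation}
Indeed, subadditivity reduces this to $C=1$. Then choose an integer $m$ with $\theta^m\le e^{-1}$ and $e^{-m}\le\theta$, and group the terms of each sum in blocks of $m$.

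\subsection{Exchanging orbits}

Let $(T,\xi)$ be a coded system. Given $\varepsilon\in\{0,1\}^\Z$, let $\tau=\{k:\varepsilon_k\ne\varepsilon_{k-1}\}$ be its set of \emph{switches}. A point $Z$ is a \emph{$(C,\theta)$-splice} of $X^0,X^1$ along $\varepsilon$ if
$$\xi_k(Z)=\xi_k(X^{\varepsilon_k})\quad\text{and}\quad|Z_k-X_k^{\varepsilon_k}|\le C\theta^{\dist(k,\tau)}\qquad\text{for all }k\in\Z,$$
with the convention $\theta^\infty=0$.

\begin{Def}
A Borel set $A$ of pairs of points is a \emph{junction} if there are $C>0$ and $0<\theta<1$ such that a $(C,\theta)$-splice exists whenever $\tau$ is unbounded above and below and $(X^0_k,X^1_k)\in A$ for all $k\in\tau$.
\end{Def}

Let $\mu^0,\mu^1$ be invariant measures, possibly equal, and let $A$ be a junction with $a=(\mu^0\times\mu^1)(A)>0$. For $p=1/n$ we construct a stationary process. Choose $(X^0,X^1)$ with law $\mu^0\times\mu^1$. Put each time $k$ with $(X^0_k,X^1_k)\in A$ into a set $\tau$, independently and with probability $p$. Let $\varepsilon$ be one of the two sequences with set of switches $\tau$, chosen by a fair coin.

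By Poincar\'e recurrence, $\tau$ is almost surely empty or unbounded on both sides. So almost surely there are splices $Z^0$ along $\varepsilon$ and $Z^1$ along $1-\varepsilon$. The tuples $(X^0,X^1,\varepsilon,Z^0,Z^1)$ in which $Z^0,Z^1$ are such $(C,\theta)$-splices form a compact invariant set. Invariant measures lift under factor maps of compact systems. Hence this set carries an invariant probability $\PP=\PP_n$ under which $(X^0,X^1,\varepsilon)$ has the law just described.

Let $\mathcal F$ be the $\sigma$-algebra generated by $Z^0$, $Z^1$ and $(\varepsilon_k)_{k\ge0}$. We say that \emph{switches are detectable} if, for all large $n$, there is an event $D\in\mathcal F$ with
\begin{equation}\label{e.det}
\PP(D)=O(p)\qquad\text{and}\qquad\PP(\{0\in\tau\}\setminus D)\le ap/2.
\end{equation}

\begin{Lema}\label{l.exchange}
If $\mu^0$ and $\mu^1$ are equilibrium states of a sublogarithmic potential $\phi$, then switches are not detectable.
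\end{Lema}

\begin{proof}
Write $h(\cdot)$ for the entropy of the factor generated by the listed variables, and let $H_2(t)=-t\log t-(1-t)\log(1-t)$. The itineraries of $X^0$ and $X^1$ are functions of $(Z^0,Z^1,\varepsilon)$. Since the system is coded, the Abramov--Rokhlin formula gives
\begin{align*}
h(Z^0,Z^1,\varepsilon)&\ge h\big(\xi(X^0),\xi(X^1),\varepsilon\big)\\
&\ge h_{\mu^0}+h_{\mu^1}+H\big(\varepsilon_{-1}\mid X^0,X^1,(\varepsilon_k)_{k\ge0}\big)=h_{\mu^0}+h_{\mu^1}+aH_2(p).
\end{align*}
The same formula gives
$$h(Z^0,Z^1,\varepsilon)\le h(Z^0)+h(Z^1)+H(\varepsilon_{-1}\mid\mathcal F).$$
Suppose that \eqref{e.det} holds. Given $\mathcal F$, the value of $\varepsilon_{-1}$ is determined by the two events $\{0\in\tau\}\cap D$ and $\{0\in\tau\}\setminus D$. So $H(\varepsilon_{-1}\mid\mathcal F)\le\PP(D)\log2+H_2(ap/2)$. Therefore
$$h(Z^0)+h(Z^1)\ge h_{\mu^0}+h_{\mu^1}+\frac{a\log n}{2n}-O(1/n).$$

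On the other hand, $|\phi(Z^0)+\phi(Z^1)-\phi(X^0)-\phi(X^1)|$ is bounded by a constant times $w(C\theta^{\dist(0,\tau)})$. We have $\PP(\dist(0,\tau)=j)\le2p$ for each $j$. By monotonicity of $w$ and \eqref{e.comp},
$$\int w(C\theta^{\dist(0,\tau)})\,d\PP\le2p\sum_{j<n}w(C\theta^j)+w(C\theta^n)=O(W(n)/n).$$
By \eqref{L}, for some $n$ the free energies of the laws of $Z^0$ and $Z^1$ add up to more than $2P_{top}(T,\phi)$. This is impossible.
\end{proof}

\begin{Prop}\label{p.junction}
Let $\mu^0,\mu^1$ be ergodic equilibrium states of a sublogarithmic potential on a coded system. If $(\mu^0\times\mu^1)(A)>0$ for some junction $A$, then $\mu^0=\mu^1$.
\end{Prop}

\begin{proof}
Suppose $\mu^0\ne\mu^1$. We show that switches are detectable. Take a Lipschitz function $u$ with $\int u\,d\mu^0>0>\int u\,d\mu^1$. Define $s_k(X)$ for $k\in\Z$ by $s_0=0$ and $s_{k+1}-s_k=u(X_k)$. Put $M=\operatorname{Lip}(u)\,C/(1-\theta)$. By the ergodic theorem there is $\ell$ such that the set
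$$A'=\{(X^0,X^1)\in A:\ s_{-k}(X^0)<-M\text{ and }s_k(X^1)<-M\text{ for all }k>\ell\}$$
has measure at least $3a/4$.

Let $L=\lfloor n/32\rfloor$, with $n$ so large that $L>\ell$. Call $j$ a \emph{peak} of $Z$ if $s_i(Z)<s_j(Z)$ for $j-L\le i<j$ and $s_i(Z)\le s_j(Z)$ for $j<i\le j+L$. Distinct peaks are more than $L$ apart. By stationarity, a given time is a peak of $Z^0$ with probability at most $1/L$, and likewise for $Z^1$. Let $D$ be the event that $Z^0$ or $Z^1$ has a peak in $[-\ell,\ell]$. Then $\PP(D)\le2(2\ell+1)/L=O(p)$.

Suppose that $(X^0,X^1)\in A'$ and $\tau\cap[-4L,4L]=\{0\}$. One of the two splices, say $Z$, passes from $X^0$ to $X^1$ at time $0$. Its sums $s_k$ are within $M$ of those of $X^0$ for $-2L\le k\le0$, and within $M$ of those of $X^1$ for $0\le k\le2L$. So $s_k(Z)<0$ for $\ell<|k|\le2L$. The first maximum of $s_k(Z)$ on $[-2L,2L]$ is then a peak in $[-\ell,\ell]$, and $D$ occurs. Hence
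\[\PP(\{0\in\tau\}\setminus D)\le ap/4+ap\cdot8Lp\le ap/2.\qedhere\]
\end{proof}

\subsection{Application to the horseshoe}

For $C\ge1$ and $1/3\le\theta<1$, let
$$A_{C,\theta}=\big\{X\in[0]:\ |f_{\xi_0\dots\xi_{k-1}}([0,1])|\le C\theta^k\text{ for all }k\ge0\big\}.$$

\begin{Lema}\label{l.Fjunction}
The set $A_{C,\theta}\times A_{C,\theta}$ is a junction for $F$.
\end{Lema}

\begin{proof}
The spliced itinerary has the symbol $0$ at each switch, so it lies in $\Sigma$. Let $Z\in\Omega$ be any point with this itinerary. If $t\le k<t'$, where $t,t'$ are consecutive switches, then the three coordinates of $Z_k-X_k^{\varepsilon_k}$ are bounded by $\rho^{k-t}$, $C\theta^{k-t}$ and $3^{-(t'-k)}$ respectively.
\end{proof}

\begin{Prop}\label{p.one}
If $\phi$ is sublogarithmic, then $(F,\phi)$ has at most one ergodic equilibrium state $\mu_\phi\ne\delta_Q$. It satisfies $\mu_\phi([1])>0$ and $\mu_\phi([00])>0$.
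\end{Prop}

\begin{proof}
The map $f_{10}$ is a contraction of $[0,1]$, since $e\sigma<1$. So the only ergodic measure with $\mu([00])=0$ is carried by an orbit of period two. We first show that neither this measure nor $\delta_P$ is an equilibrium state.

Take $(u,v)=(0,10)$ in the first case and $(u,v)=(101,0)$ in the second. For $n\ge2$, concatenate words $uv^j$, with the exponents $j$ independent and uniform in $(n,2n]$. The words can be read off from the concatenation. So the corresponding invariant measure on $\Sigma$ has entropy $(\log n)/\ell$, where $\ell$ is the mean length of the words. Lift this measure to $\Omega$.

At distance $i$ from the ends of a block $v^j$, the orbit is within $C\theta^i$ of the corresponding point of the periodic orbit, with $C$ and $\theta<1$ independent of $n$. For the coordinate $y$, this holds in the first case because $f_{10}$ is a contraction. In the second case it holds because $f_{101}([0,1])$ is bounded away from $0$. By \eqref{e.comp}, the free energy of the lift exceeds that of the periodic orbit by at least $(\log n-O(1+W(n)))/\ell$. This is positive for some $n$.

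Thus every ergodic equilibrium state other than $\delta_Q$ gives positive mass to $[1]$ and to $[00]$. By Lemma~\ref{l.contr}, any two of them give positive mass to a common set $A_{C,\theta}$. They coincide by Lemma~\ref{l.Fjunction} and Proposition~\ref{p.junction}.
\end{proof}

The next result is the key to Theorem~\ref{B}. We prove it by exchanging two orbits of the same measure.

\begin{Prop}\label{p.atoms}
Under $\mu_\phi$, the conditional law of $y$ given $\xi^+$ almost surely has no atoms.
\end{Prop}

\begin{proof}
Write $\mu=\mu_\phi$ and suppose the contrary. Then there is a Borel function $v$ such that $E=\{y=v(\xi^+)\}$ has positive measure. Let $E_j=\{0<|y-v(\xi^+)|<1/j\}$, so that $\mu(E_j)\to0$.

Take two points $X,X'$ with the same $\xi^+$ that satisfy Lemma~\ref{l.contr} and visit $E$ and every $E_j$ with the correct frequencies. If $y\ne y'$, then $0<|y_k-y'_k|\to0$. So for large $k$, $X_k\in E$ implies $X'_k\in E_j$. This gives $\mu(E)\le\mu(E_j)$ for all $j$, which is false. Hence $y=y'$. After changing $v$, we therefore have $y=v(\xi^+)$ almost everywhere.

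The function $y$ is not almost everywhere constant on $[0]$, because $\mu([00])>0$ and $f$ has no fixed point in $(0,1)$. By Lemma~\ref{l.contr}, we can choose $C$, $\theta$ and $m$ so that the junction
$$A=\{(X^0,X^1)\in A_{C,\theta}\times A_{C,\theta}:\ J_m(X^0)\cap J_m(X^1)=\emptyset\}$$
has measure $a>0$ for $\mu\times\mu$. Consider the associated process and the event
$$D=\big\{v(\xi^+(X^{\varepsilon_0}))\notin J_m(Z^0)\big\}.$$
It belongs to $\mathcal F$, since the future itineraries of $X^0$ and $X^1$ are $\mathcal F$-measurable. Almost surely, $v(\xi^+(X^{\varepsilon_0}))\in J_m(X^{\varepsilon_0})$.

If there is no switch in $(-m,0]$, then $J_m(Z^0)=J_m(X^{\varepsilon_0})$ and $D$ does not occur. So $\PP(D)\le mp$. If $0$ is the only switch in $(-m,0]$, then $J_m(Z^0)=J_m(X^{1-\varepsilon_0})$ and $D$ occurs. So $\PP(\{0\in\tau\}\setminus D)\le amp^2$. This contradicts Lemma~\ref{l.exchange}.
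\end{proof}

\section{Proof of Theorem A}\label{s.A}

The necessity of \eqref{L} comes from a construction of Hofbauer type \cite{Hofbauer}. To keep the variation small, we replace his fixed point by a subshift of almost full entropy.

\begin{Prop}\label{p.many}
Suppose that $w$ is not sublogarithmic. For all $\eta>0$ and $k\ge1$ there is $\phi\in C^w$, depending only on $x$ and with values in $[-\eta,0]$, such that $(F,\phi)$ has at least $k$ ergodic equilibrium states.
\end{Prop}

\begin{proof}
We may assume $\eta<\log\omega$. Krieger's theorem \cite{Krieger} states that a subshift embeds in a mixing shift of finite type if it has smaller entropy and, for each $n$, no more points of least period $n$. Consider $k$ disjoint copies of the tower of height $l$ over the full shift on $\lfloor\omega^le^{-l\eta/8}\rfloor$ symbols. This system has at most $kle^{-n\eta/8}\omega^n$ points of period $n$, and none if $n<l$. For large $n$, $\Sigma$ has at least $\omega^n/2$ points of least period $n$. So the theorem applies when $l$ is large.

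We obtain a shift of finite type $K\subset\Sigma$ with entropy $h>\log\omega-\eta/4$ and with $k$ ergodic measures of entropy $h$. It is a finite union of irreducible components. Call a word of length $q$ \emph{forbidden} if it does not occur in $K$. For a suitable $q$, at most $Ce^{hn}$ words of length $n$ contain no forbidden word.

Let $K_x$ be the set of $x$-coordinates of the points of $\xi^{-1}(K)$. For a constant $M$ to be chosen, put
$$\phi(X)=-\min\{\eta,\ Mw(\dist(x,K_x))\}.$$
This function belongs to $C^w$ and vanishes on $\xi^{-1}(K)$. It suffices to prove $P_{top}(F,\phi)\le h$, since the ergodic lifts of the $k$ measures above are then equilibrium states.

Call a time $t$ a \emph{defect} if $\xi_{t-q}\dots\xi_{t-1}$ is forbidden. Points whose symbols differ at one of the times $-i,\dots,-1$ satisfy $|x-x'|\ge\rho^{i-1}(\frac34-2\rho)\ge\rho^i/12$. So if $t$ is a defect,
$$\sum_{j<n}\phi(X_{t+j})\le-\Phi(n),\qquad\text{where}\quad\Phi(n)=\sum_{j<n}\min\{\eta,Mw(\rho^{q+j}/12)\}.$$
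Since \eqref{L} fails and $w(r)\to0$ as $r\to0$, \eqref{e.comp} gives $M_1$ and $n_1$ such that $\Phi(n)\ge4\log n$ for $M\ge M_1$ and $n\ge n_1$. Given $n_0\ge\max\{n_1,q\}$, choose $M\ge M_1$ so large that $\Phi(n_0)=\eta n_0$. Then
$$\Phi(n)\ge\eta n_0/2+2\log n\qquad\text{for all }n\ge n_0.$$

Cut a word of $\Sigma$ of length $L$ into blocks as follows: $t_0=0$, and $t_{i+1}$ is the first defect not earlier than $t_i+n_0$. Once its first $n_0$ symbols and its last symbol are removed, a block contains no forbidden word. So the number of possible blocks of length $n\ge n_0$ is at most $C'\omega^{n_0}e^{h(n-n_0)}\le C'e^{hn+\eta n_0/4}$, with $C'$ independent of $n_0$. For large $n_0$,
$$\sum_{n\ge n_0}C'e^{\eta n_0/4}e^{-\Phi(n)}\le\frac12.$$
Every block except the first starts at a defect. We sum over the lengths of the first block and of the final incomplete block, and over the number of blocks between them. This gives
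$$\sum_{|u|=L}\exp\Big(\sup_{X\in[u]}\sum_{j<L}\phi(X_j)\Big)=O(L^2e^{hL}).$$
Since $F$ is coded, Jensen's inequality bounds the free energy of any invariant measure by $1/L$ times the logarithm of this sum. Letting $L\to\infty$ gives $P_{top}(F,\phi)\le h$.
\end{proof}

\begin{Lema}\label{l.small}
If $\phi$ is continuous on $\Omega$ and $\sup\phi-\inf\phi\le\log\omega$, then $\delta_Q$ is not an equilibrium state of $(F,\phi)$.
\end{Lema}

\begin{proof}
Let $\nu$ be an invariant lift of the measure of maximal entropy of $\Sigma$. It gives positive mass to the cylinders $[1010^n10^{2m}]$. In the middle of the last block of zeros we have $x\le\rho^m$, $z\le6^{-m}$ and $y=O(e^{m-n})$. So $Q$ lies in the support of $\nu$.

If $\delta_Q$ were an equilibrium state, then $\phi(Q)\ge\log\omega+\int\phi\,d\nu$. This forces $\phi(Q)=\inf\phi+\log\omega$, and also $\phi=\inf\phi$ on the support of $\nu$. These are incompatible.
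\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
We begin with $F$. Proposition~\ref{p.one} gives (a)$\Rightarrow$(d). Lemma~\ref{l.small} gives (d)$\Rightarrow$(b). The implication (b)$\Rightarrow$(c) is trivial, and Proposition~\ref{p.many} gives (c)$\Rightarrow$(a).

Let $\pi(x,y,z)$ be $(x,y,0)$ on $\tilde R_0$ and $(x,y,\frac56)$ on $\tilde R_1$, as in \cite{RS}. This is a Lipschitz map from $\Omega$ onto $\Lambda$, and $\pi\circ F^{-1}=G\circ\pi$. A two-sided $G$-orbit determines a sequence of $\Sigma$, and hence a unique coordinate $z$. So $F^{-1}$ is the natural extension of $G$, and $\pi_*$ is a bijection between invariant measures that preserves entropy and ergodicity. If $\phi\in C^w$ on $\Lambda$, then $\phi\circ\pi\in C^w$ has the same variation. The potentials of Proposition~\ref{p.many} are of this form. Hence the same chain of implications holds for $G$.
\end{proof}

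\section{Equilibrium states for the perturbed horseshoes}\label{s.pert}

Throughout this section we assume \eqref{D}. The map $T$ is $C^1$-close to $F$, and $o(1)$ denotes a quantity that tends to $0$, uniformly in the points involved, as $T\to F$. We will use the bounds
$$\sigma\le|c|\le2.82\ \text{ on }B,\qquad f'\ge2.4\ \text{ on }[-\kappa_0,3\kappa_0],$$
and the neighborhood $V=\{X\in B_0^{\kappa_0}:|y|\le\kappa_0\}$ of $Q$.

\subsection{Existence}

The map $T$ is injective on $B$. Itineraries are defined as before, using the enlarged boxes, and they avoid $11$. Considering the image and the preimage of a point, we see that the only faces of $B^\kappa$ that an orbit can approach are those with $y=-\kappa$. More precisely,
\begin{equation}\label{e.face}
\dist(X,\partial B^\kappa)\ge\min\{y+\kappa,\ \kappa_0/5\}\qquad\text{for }X\in\Omega(T,\kappa).
\end{equation}

\begin{Lema}\label{l.dom}
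Every $F$-invariant probability on $B$ is carried by $\Omega$. After changing $C_1$ and $\rho_1\in(\rho,1)$, there is $s_0>0$ such that every $s_0$-pseudo-orbit $(Y_j)$ of $F$ in $B$ satisfies
\begin{equation}\label{e.dom}
|c(Y_0)\cdots c(Y_{k-1})|\ge\rho_1^k/C_1.
\end{equation}
\end{Lema}

\begin{proof}
Along a full $F$-orbit in $B$, the coordinates $x$ and $z$ are determined by the itinerary, exactly as on $\Omega$. If $y>1$, then $\xi_{-1}=0$ and $y_{-1}-1\ge e(y-1)$, so the backward orbit leaves $B$. Thus $y\le1$. If $y<0$, it follows that all past symbols are $0$ and the backward orbit converges to $Q$. Such a point is not recurrent. This proves the first assertion.

Decrease $\rho_1$ slightly, so that $\int\log|c|\,d\mu>\log\rho_1$ for every invariant $\mu$. Taking limits of empirical measures, we find $k$ such that the product in \eqref{e.dom} exceeds $\rho_1^k$ on every orbit segment of length $k$ in $B$. By compactness, this also holds for $s_0$-pseudo-orbits of length $k$ if $s_0$ is small. Now cut an arbitrary pseudo-orbit into blocks of length $k$.
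\end{proof}

By the usual cone criterion, $\Omega(T,\kappa)$ is therefore partially hyperbolic, and $\|DT|_{E^c}\|=|c|+o(1)$.

Fix $N\ge1$ such that $\rho_1^k/C_1\ge4\rho^k$ for $k\ge N$. For $X,X'\in\Omega(T,\kappa_0)$, write $\Delta_k=X'_k-X_k=(\Delta x_k,\Delta y_k,\Delta z_k)$. Suppose that the two points have the same symbols at times $0,\dots,k-1$, where $k\le2N$. Let $q_j$ be the mean of $c$ on the segment from $X_j$ to $X'_j$. Since the boxes are convex,
\begin{equation}\label{e.diff}
\Delta_k=\operatorname{diag}(\pm\rho^k,q,b)\,\Delta_0+o(1)|\Delta_0|,\qquad q=q_0\cdots q_{k-1},\quad b\ge3^k.
\end{equation}
The sign of $q$ depends only on the symbols. Moreover,
\begin{equation}\label{e.q}
|q|\ge3\rho^k\qquad\text{if }N\le k\le2N.
\end{equation}
Indeed, for two orbit segments of $F$, the mean value theorem shows that $q$ is the central derivative along an intermediate orbit segment in $B$. So $|q|\ge4\rho^k$ in that case, and \eqref{e.q} follows by compactness.

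\begin{Lema}\label{l.cones}
Let $\mathcal C$ be the cone $\{|\Delta x|\le\max(|\Delta y|,|\Delta z|)\}$.
\begin{enumerate}
\item If $X\ne X'$ have the same $\xi^+$, then $|\Delta z_0|<\max(|\Delta x_0|,|\Delta y_0|)$.
\item Suppose that $X,X'$ have the same symbols at times $0,\dots,N-1$. If $\Delta_0\in\mathcal C$, then $\Delta_N\in\mathcal C$ and $|\Delta_N|\ge(|q|-o(1))|\Delta_0|$. If $\Delta_N\notin\mathcal C$, then $|\Delta_N|\le|\Delta_0|/2$.
\item The restriction of $T$ to $\Omega(T,\kappa)$ is a coded system. In particular, every continuous potential has an equilibrium state.
\end{enumerate}
\end{Lema}

\begin{proof}
If $|\Delta z_0|=|\Delta_0|>0$, then \eqref{e.diff} with $k=1$ gives $|\Delta z_1|=|\Delta_1|\ge2|\Delta_0|$. This cannot go on forever, which proves (1). Item (2) follows directly from \eqref{e.diff} and \eqref{e.q}.

If $X\neq X'$ have the same itinerary, then every $\Delta_k$ lies in $\mathcal C$. Otherwise, by (2), the differences would be unbounded in the past. Together with (1), this gives $|\Delta_k|=|\Delta y_k|$. Hence $\Delta y_{k+1}=(q_k+o(1))\Delta y_k$, and Lemma~\ref{l.coded} applies.
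\end{proof}

\subsection{Limits of equilibrium states}\label{ss.lim}

Fix $\phi$ as in Theorem~\ref{B}. In this subsection $T_n\to F$ in the $C^1$ topology, $\Omega_n=\Omega(T_n,\kappa_n)$, and $\psi_n$ is continuous on $\Omega_n$ with $\sup|\psi_n-\phi|\to0$. We let $\mu_n$ be an ergodic equilibrium state of $(T_n,\psi_n)$, and assume that $\mu_n\to\mu$. Then $\mu$ is $F$-invariant, and the laws of the full orbits converge in $B^\Z$. In particular, the laws of the itineraries converge.

\begin{Lema}\label{l.limit}
The measure $\mu$ is an equilibrium state of $(F,\phi)$. Moreover, $h_{\mu_n}(T_n)\to h_\mu(F)$ and $P_{top}(T_n,\psi_n)\to P_{top}(F,\phi)$.
\end{Lema}

\begin{proof}
All the systems are coded, so $\limsup h_{\mu_n}(T_n)\le h_\mu(F)$. It therefore suffices to prove $\liminf P_{top}(T_n,\psi_n)\ge P_{top}(F,\phi)$. A compact hyperbolic subset of $\Omega$ persists under $C^1$ perturbations, through conjugacies close to the identity \cite[Theorem 18.2.1]{KH}. So we only need measures on such subsets whose free energies approach $P_{top}(F,\phi)$.

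If $\delta_Q$ is an equilibrium state, we use $\{Q\}$. Otherwise, take an itinerary with law $\xi_*\mu_\phi$ and overwrite five symbols by $01010$ every $m$ steps, with an independent uniform phase. This gives an invariant measure on $\Sigma$, and lowers the entropy by at most $(5\log2)/m$. Its lifts are carried by the set of points whose itinerary contains $101$ in every window of length $m+2$. This set is hyperbolic, by the proof of Lemma~\ref{l.contr}. As $m\to\infty$, the lifts accumulate only on lifts of $\xi_*\mu_\phi$. By Lemma~\ref{l.contr}, the only such lift is $\mu_\phi$.
\end{proof}

By Proposition~\ref{p.one}, either $\mu=\delta_Q$ or
\begin{equation}\label{e.mix}
\mu=a\delta_Q+(1-a)\mu_\phi\qquad\text{with }0\le a<1.
\end{equation}
We assume \eqref{e.mix} for the rest of this subsection. Our aim is to show that $a=0$.

Given $0<r<1$, call $X'\in\Omega_n$ a \emph{companion} of $X\in\Omega_n$ if the two points have the same $\xi^+$ and $|X'-X|\le(2/r)|y'-y|$. Let $g^\pm(X)\ge0$ be the maximum of $\pm(y'-y)$ over the companions of $X$. Define the \emph{gap} $g=\min\{g^+,g^-\}$. It depends on $n$ and $r$, it is upper semicontinuous, and
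\begin{equation}\label{e.gface}
g(X)\le y+\kappa_n.
\end{equation}

\begin{Lema}\label{l.gap}
For every $\eta>0$ there is $r>0$ such that $\mu_n(g\le r)\le a+\eta$ for all large $n$.
\end{Lema}

\begin{proof}
Let $U_n(\xi^+)$ consist of the smallest and the largest value of $y$ among the points of $\Omega_n$ with future itinerary $\xi^+$. Since $B$ has diameter less than $2$, the inequality $g\le r$ implies $\dist(y,U_n(\xi^+))\le r$. We show that this last event has $\mu_n$-measure at most $a+4\eta$, which suffices.

For a probability on $\R$, let $\conc_r$ be the supremum of the masses of unions of two closed intervals of radius $r$. This quantity is $1$-Lipschitz for the total variation distance. We write $\conc_r(Y\mid\cdot)$ for its value at a conditional law of $Y$.

The laws of $\xi^+$ under $\delta_Q$ and $\mu_\phi$ are mutually singular. By Proposition~\ref{p.atoms}, there is $r$ with $\int\conc_{3r}(y\mid\xi^+)\,d\mu<a+\eta$. Let $\xi^-=(\xi_{-m},\dots,\xi_{-1})$ and $Y=f_{\xi^-}(0)$. At $Q$ we have $Y=y$. So by Lemma~\ref{l.contr} we can fix $m$ such that
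\begin{equation}\label{e.1}
\mu(|Y-y|\ge r)<\eta.
\end{equation}
Then $\int\conc_{2r}(Y\mid\xi^+)\,d\mu<a+2\eta$. By martingale convergence there is $l$ with
\begin{equation}\label{e.2}
\begin{gathered}
\int\conc_{2r}(Y\mid\xi_0,\dots,\xi_l)\,d\mu<a+2\eta,\\
H_\mu(\xi^-\mid\xi_0,\dots,\xi_l)-m\,h_\mu<\eta^2.
\end{gathered}
\end{equation}
The integral and the conditional entropy in \eqref{e.2} are continuous functions of the measures of finitely many cylinders. Also $h_{\mu_n}\to h_\mu$, by Lemma~\ref{l.limit}. So \eqref{e.1} and \eqref{e.2} hold with $\mu_n$ in place of $\mu$ for large $n$.

Now $m\,h_{\mu_n}=H_{\mu_n}(\xi^-\mid\xi^+)$. So the second line of \eqref{e.2} bounds the mean relative entropy of the law of $\xi^-$ given $\xi^+$ with respect to its law given $\xi_0,\dots,\xi_l$. By Pinsker's inequality, the mean total variation distance between these laws is at most $\eta$. Hence $\int\conc_{2r}(Y\mid\xi^+)\,d\mu_n\le a+3\eta$. It follows that $\dist(Y,U_n(\xi^+))\le2r$ with probability at most $a+3\eta$. Together with \eqref{e.1}, this gives the required bound.
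\end{proof}

\begin{Lema}\label{l.growth}
Fix $r$. For large $n$ and all $X\in\Omega_n$:
\begin{enumerate}
\item $g(X_k)\ge\rho^kg(X)$ for every $k\ge N$;
\item if $X_0,\dots,X_{N-1}\in V$, then $g(X_N)\ge2g(X)$.
\end{enumerate}
\end{Lema}

\begin{proof}
Let $X'$ be a companion of $X$, and let $N\le k\le2N$. Since $r$ is fixed, \eqref{e.diff} gives $\Delta y_k=(q+o(1))\Delta y_0$. By \eqref{e.q}, $|\Delta y_k|\ge2\rho^k|\Delta y_0|$. Also
$$|\Delta x_k|\le(\rho^k+o(1))(2/r)|\Delta y_0|\le(2/r)|\Delta y_k|.$$
By Lemma~\ref{l.cones}(1), $X'_k$ is thus a companion of $X_k$. Companions on opposite sides of $X$ are sent to opposite sides of $X_k$. This proves (1) for $k\le2N$, and the general case follows by iteration.

In the situation of (2), the same estimate gives $\Delta y_{j+1}=(q_j+o(1))\Delta y_j$ for $j<N$. We also have
$$|q_j\Delta y_j|=|f(y_j')-f(y_j)|\ge2.4\min\{|\Delta y_j|,2\kappa_0\}.$$
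Hence $|\Delta y_N|\ge2\min\{|\Delta y_0|,2\kappa_0\}$. Since $g\le2\kappa_0$ on $V$ by \eqref{e.gface}, this proves (2).
\end{proof}

\begin{Prop}\label{p.pure}
In \eqref{e.mix} we have $a=0$. So the limit $\mu$ is always ergodic.
\end{Prop}

\begin{proof}
Let $0<\eta<1-a$, and take $r$ from Lemma~\ref{l.gap}. For large $n$, the set $\{g>0\}$ has positive $\mu_n$-measure. By ergodicity and Lemma~\ref{l.growth}(1), it has full measure.

Put $u=\log\min\{g,r\}$ and $v=u\circ T_n^N-u$. Then $v\ge N\log\rho$ almost everywhere, and $v\ge0$ on $\{g\circ T_n^N>r\}$. The Birkhoff sums of $v$ under $T_n^N$ are at most $\log r-u$. So $\int v\,d\mu_n\le0$.

Fix $j\ge1$ with $2^{2-j}\kappa_0\le r$, and let $E=\{X\in\Omega_n:X_0,\dots,X_{jN}\in V\}$. Then $\liminf\mu_n(E)\ge a$. For $X\in E$, Lemma~\ref{l.growth}(2) gives
$$2g(X)\le g(X_N)\le2^{1-j}g(X_{jN})\le r.$$
So $E\subset\{g\circ T_n^N\le r\}$, and $v\ge\log2$ on $E$. Therefore
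$$\mu_n(E)\log2\le\big(\mu_n(g\le r)-\mu_n(E)\big)\,N\log(1/\rho).$$
In the limit, $a\log2\le\eta N\log(1/\rho)$. Since $\eta$ is arbitrary, $a=0$.
\end{proof}

The gap also keeps orbits away from the boundary. For $\gamma,d>0$, let
$$\Theta(\gamma,d)=\{X\in\Omega(T,\kappa):\ \dist(X_k,\partial B^\kappa)\ge de^{-\gamma|k|}\text{ for all }k\in\Z\}.$$

\begin{Lema}\label{l.bdry}
Suppose $\mu=\mu_\phi$. For all $\gamma,\eta>0$ there is $d>0$ such that $\mu_n(\Theta(\gamma,d))\ge1-2\eta$ for all large $n$.
\end{Lema}

\begin{proof}
We may assume $\eta\le1/2$ and $\rho^{4\eta}\ge e^{-\gamma}$. Choose $r$ with $\mu_n(g\le r)\le\eta^2$ for large $n$. Call a time $k$ \emph{bad} if $g(X_k)\le r$. By the maximal ergodic inequality, there is a set of measure at least $1-2\eta$ on which every interval $[0,k]$ or $[-k,0]$ contains at most $\eta(k+1)$ bad times.

Take $X$ in this set and $k\in\Z$. Let $l\ge0$ be the length of the maximal run of bad times that ends at $k-N$. Then $l\le\eta(2|k|+N+l+2)$, so $l\le4\eta|k|+N+2$. The time $k-N-l$ is not bad. By \eqref{e.gface} and Lemma~\ref{l.growth}(1),
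$$y_k+\kappa_n\ge g(X_k)\ge r\rho^{N+l}\ge r\rho^{2N+2}e^{-\gamma|k|}.$$
Now apply \eqref{e.face}.
\end{proof}

\subsection{Junctions}

Call $\gamma>0$ \emph{small} if $\gamma\le0.02$, $\gamma<(\log2)/N$ and $\rho_1e^{-\gamma}>\rho$. Define subsets of $\Omega(T,\kappa)$ by
\begin{align*}
\Gamma^-&=\{X:\ |c(X_0)\cdots c(X_{k-1})|\le e^{-2\gamma k}\text{ for all }k\ge1\},\\
\Gamma^+&=\{X:\ |c(X_{-k})\cdots c(X_{-1})|\ge e^{2\gamma k}\text{ for all }k\ge1\}.
\end{align*}
The next lemma is a form of the Liao--Gan shadowing lemma \cite{Gan}. We prove it because we need an exponential estimate, and we need the shadowing orbit to stay in $B^\kappa$.

\begin{Lema}\label{l.shadow}
Given a small $\gamma$ and $d>0$, there is $s>0$ with the following property. If $\|T-F\|_{C^1}<s$, then for every $\kappa$ and for either sign, the set
$$\{(X^0,X^1):\ X^0,X^1\in\Gamma^\pm\cap\Theta(\gamma,d),\ |X^0-X^1|<s\}$$
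is a junction for $T$ on $\Omega(T,\kappa)$.
\end{Lema}

\begin{proof}
Let $Y_k=X_k^{\varepsilon_k}$ and $c_k=|c(Y_k)|$. The sequence $(Y_k)$ is a $2s$-pseudo-orbit of $F$, so \eqref{e.dom} applies to it. We first construct weights $r_k>0$. Below, $t<t'$ denote consecutive switches.

For $\Gamma^-$, put $a_k=e^{\gamma(k-t)}c_t\cdots c_{k-1}$ for $t\le k<t'$. Then $a_{k+1}\ge e^\gamma c_ka_k$ for all $k$. Let $r_k=\sup_{j\ge0}2.9^{-j}a_{k+j}$, so that $r_k=\max\{a_k,r_{k+1}/2.9\}$. Since $e^\gamma c_k\le2.9$, we get $e^\gamma c_k\le r_{k+1}/r_k\le2.9$. Hence
\begin{equation}\label{e.wminus}
e^{\gamma j}\rho^j/C_1\le e^{\gamma j}c_k\cdots c_{k+j-1}\le r_{k+j}/r_k\le2.9^j.
\end{equation}

For $\Gamma^+$, put $a_k=e^{\gamma(t'-k)}/(c_k\cdots c_{t'-1})$ for $t<k\le t'$. Then $a_{k+1}\le e^{-\gamma}c_ka_k$ for all $k$. Let $\lambda=\rho_1e^{-\gamma}>\rho$ and $r_k=\sup_{j\ge0}\lambda^ja_{k-j}$. Then $r_{k+j}$ is the largest of the numbers $\lambda^jr_k$ and $\lambda^{j-i}a_{k+i}$, $1\le i\le j$. By \eqref{e.dom},
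\begin{equation}\label{e.wplus}
\lambda^j\le r_{k+j}/r_k\le C_1e^{-\gamma j}c_k\cdots c_{k+j-1}\le C_1\,2.9^j.
\end{equation}

In both cases $a_k=1$ on $\tau$ and $a_k\le e^{-\gamma\dist(k,\tau)}$ for all $k$. The same two properties follow for $r_k$. The ratios $r_{k+1}/r_k$ are bounded above and away from zero.

We look for an orbit $Z_k=Y_k+\Delta_k$, using the norm $\|\Delta\|=\sup_k|\Delta_k|/r_k$. The equation $Z_{k+1}=T(Z_k)$ reads
$$\Delta_{k+1}-DF(Y_k)\Delta_k=\mathcal N_k(\Delta_k),$$
where $\mathcal N_k(\Delta)=T(Y_k+\Delta)-Y_{k+1}-DF(Y_k)\Delta$. The matrices $DF(Y_k)$ are diagonal, so we can invert the left side one coordinate at a time. We sum over the past for $x$ and over the future for $z$. For $y$ we sum over the past in the case of $\Gamma^-$, and over the future in the case of $\Gamma^+$. By \eqref{e.wminus} or \eqref{e.wplus}, these series converge geometrically in the weighted norm. They define a right inverse whose norm is bounded in terms of $\gamma$ and $F$ only.

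Let $0<s_1\le d$. At the switch nearest to $k$, both orbits are in $\Theta(\gamma,d)$. So if $\|\Delta\|\le s_1$, the point $Y_k+\Delta_k$ lies in the same box of $B^\kappa$ as $Y_k$. On this ball $\mathcal N$ has Lipschitz constant $O(s+s_1)$. Also $\|\mathcal N(0)\|=O(s)$, because $\mathcal N_k(0)=0$ unless $k+1\in\tau$. Choose $s_1$ small, and then $s$ much smaller. The contraction principle gives a solution with $\|\Delta\|\le s_1$. The point $Z_0\in\Omega(T,\kappa)$ is an $(s_1,e^{-\gamma})$-splice.
\end{proof}

\subsection{Uniqueness}

We first construct the exceptional set. Fix a small $\gamma$, independent of the potentials. For $\zeta>0$, let $\mathcal Q_\zeta(T)$ be the set of points $X\in\Omega(T,\kappa_0)$ such that
$$\#\{j\in[-k,k]:X_j\notin V\}\le\zeta k\qquad\text{for all }k\ge0.$$

\begin{Lema}\label{l.cover}
If $\zeta$ is small enough, then for all $T$ near $F$ and all $k\ne0$, the set $T^k(\mathcal Q_\zeta(T))$ is a union of at most $e^{\gamma|k|/2}$ sets of diameter at most $4e^{-\gamma|k|}$.
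\end{Lema}

\begin{proof}
Let $m=|k|$. A point of this set is outside $V$ at no more than $2\zeta m$ times in $[-m,m]$. Classify the points according to this set of times and to their symbols at these times. The number of classes is at most $2^{2\zeta m}e^{(2m+1)H_2(\zeta)}$, which is at most $e^{\gamma m/2}$ for small $\zeta$.

Two points in the same class have the same symbols on $[-m,m]$. Let $j=\lfloor m/N\rfloor$, and apply Lemma~\ref{l.cones}(2). If $\Delta_0\notin\mathcal C$, then $|\Delta_0|\le2^{-j}|\Delta_{-jN}|\le2^{1-j}$. If $\Delta_0\in\mathcal C$, follow the orbits forward for $j$ blocks of length $N$. A block spent in $V$ multiplies the distance by at least $2$. Each of the other blocks multiplies it by at least $\rho^N$, and there are at most $2\zeta m$ of them. In both cases
$$|\Delta_0|\le2^{1-j}(2\rho^{-N})^{2\zeta m}.$$
Since $\gamma<(\log2)/N$, this is at most $4e^{-\gamma m}$ for small $\zeta$.
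\end{proof}

Fix such a $\zeta$, also satisfying $2^{1-\zeta}\sigma^\zeta\ge e^{2\gamma}$. Then $\mathcal Q_\zeta(T)\cap\Omega(T,\kappa)\subset\Gamma^+$. Given $\eta>0$, choose $k_0\ge1$ with $\sum_{|k|\ge k_0}6e^{-\gamma|k|/2}<\eta$, and put
$$\mathcal E(T)=\{\kappa:\ |y_k+\kappa|<e^{-\gamma|k|}\text{ for some }X\in\mathcal Q_\zeta(T)\text{ and some }|k|\ge k_0\}.$$
By Lemma~\ref{l.cover}, this set has Lebesgue measure less than $\eta$.

\begin{proof}[Proof of Theorem~\ref{B}]
If one of the items fails for every $\epsilon$, we obtain sequences of counterexamples as in Subsection~\ref{ss.lim}. We pass to subsequences freely.

(1) By Lemma~\ref{l.limit} and Proposition~\ref{p.pure}, $\mu_n$ converges to an ergodic equilibrium state of $(F,\phi)$. The central exponents converge too, either to $\lambda^c(\mu_\phi)<0$ or to $\lambda^c(\delta_Q)=1$. So (1) holds for large $n$.

(2) Suppose that $\mu_n\ne\mu_n'$ are ergodic equilibrium states of $(T_n,\psi_n)$ with negative central exponents, and that $\psi_n$ is sublogarithmic. Both sequences converge to $\mu_\phi$. For this item, choose a small $\gamma$ with $\lambda^c(\mu_\phi)<-3\gamma$. Let $S_k(X)=\sum_{j<k}(\log|c(X_j)|+2\gamma)$, and consider the set
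$$O=\{X\in\Omega:\ S_k(X)<0\text{ for all }k\ge1\}.$$
For $\mu_\phi$-almost every point, $S_k\to-\infty$, and the orbit is in $O$ at the last time when $S_k$ is maximal. So $\mu_\phi(O)>0$. Take $\alpha>0$ with $6\alpha<\mu_\phi(O)$.

By the ergodic theorem there is $m$ with $\int(S_m/m+\gamma)^+\,d\mu_\phi<\alpha\gamma/2$. The same inequality holds for $\mu_n$ and $\mu'_n$ when $n$ is large. By the maximal inequality, outside a set of measure $\alpha$, all Birkhoff averages of $(S_m/m+\gamma)^+$ are at most $\gamma/2$. At such points $S_k\le-\gamma k/2+O(m)$. So $S_k\le0$ for all $k\ge k_1$, where $k_1$ is independent of $n$. By Lemma~\ref{l.bdry}, there is $d>0$ such that
$$\mathcal G_n=\{X\in\Omega_n:\ S_k(X)\le0\text{ for all }k\ge k_1\}\cap\Theta(\gamma,d)$$
has measure at least $1-3\alpha$ for both $\mu_n$ and $\mu_n'$.

The restrictions of $\mu_n$ and $\mu'_n$ to $\mathcal G_n$ converge, along a subsequence, to two measures that are at most $\mu_\phi$ and have mass at least $1-3\alpha$. Their supports therefore have a common point $X^*\in O$. Take $s$ from Lemma~\ref{l.shadow}. Let $U$ be an open ball around $X^*$ of diameter less than $s$. If $U$ is small enough and $n$ is large, then $S_k<0$ on $U\cap\Omega_n$ for $1\le k\le k_1$. Thus $U\cap\mathcal G_n\subset\Gamma^-\cap\Theta(\gamma,d)$, and this set has positive measure for both $\mu_n$ and $\mu'_n$. Lemma~\ref{l.shadow} and Proposition~\ref{p.junction} give $\mu_n=\mu_n'$, a contradiction. The remaining assertions of (2) follow from (1) and Lemma~\ref{l.small}.

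(3) Suppose now that $\mu_n\ne\mu'_n$ have positive central exponents and that $\kappa_n\notin\mathcal E(T_n)$. Both sequences converge to $\delta_Q$. By the maximal inequality, both measures give $\mathcal Q_\zeta(T_n)$ a mass that tends to $1$. Take $s$ from Lemma~\ref{l.shadow}, for $d=\kappa_0/5$ and the $\gamma$ that defines $\mathcal E$.

Let $U$ be a ball around $Q$ of diameter less than $s$. Take it so small that, for large $n$, the points of $U\cap\Omega_n$ satisfy $y_k+\kappa_n\ge d$ for $|k|<k_0$. By \eqref{e.face} and the definition of $\mathcal E(T_n)$,
$$U\cap\Omega_n\cap\mathcal Q_\zeta(T_n)\subset\Gamma^+\cap\Theta(\gamma,d).$$
This set has positive measure for both $\mu_n$ and $\mu'_n$. As before, $\mu_n=\mu'_n$, a contradiction.
\end{proof}

\begin{Prop}\label{p.exc}
Fix $\kappa$, and let $\phi=\log|c|$. There are maps $T$ arbitrarily $C^1$-close to $F$, and smooth potentials $\psi$ arbitrarily $C^0$-close to $\phi$, that have two ergodic equilibrium states on $\Omega(T,\kappa)$ with positive central exponent.
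\end{Prop}

\begin{proof}
The only equilibrium state of $(F,\phi)$ is $\delta_Q$. Indeed, its free energy is $1$, while every other ergodic measure has free energy less than $\log\omega<1$.

Replace $f_1$ by $f_1-t$. The word $1010^m1$ sends $-\kappa$ to a number $O(e^{-m})-t$, which is positive when $t=0$. So for $n\gg m\gg1$ there is a small $t>0$ for which this number is $f^{-n}(-\kappa)$. The word $1010^m10^n$ then defines a periodic orbit $\mathcal O\subset B^\kappa$ through a point $X^*=(x^*,-\kappa,z^*)$. Its measure $\mu_{\mathcal O}$ is close to $\delta_Q$.

Near the preimage $(x',y',z')$ of $X^*$, subtract a tiny positive multiple of $(x-x')^2$ from the second coordinate of the map, cutting off away from the rest of $\mathcal O$ and from $Q$. Call the resulting map $T$. Near $X^*$, the second coordinate of the return map is $h(y)-b(x-x^*)^2$, with $b>0$ and $h(-\kappa)=-\kappa$. The function $h$ is strictly decreasing, since the word contains three symbols $1$. So the points of $\Omega(T,\kappa)$ near $X^*$ have $y=-\kappa$ and $x=x^*$, and their backward orbits converge to $\mathcal O$. Hence $\mathcal O$ has an open neighborhood $U$ that is null for every other ergodic measure.

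Let $P'$ be the maximal free energy for $\phi$ among invariant measures that vanish on $U$. Then $1\le P'\le P_{top}(T,\phi)$. By Lemma~\ref{l.limit}, the number $t'=P'-\int\phi\,d\mu_{\mathcal O}$ is as close to $0$ as we like. Let $\psi=\phi+t'\chi$, where $0\le\chi\le1$ is smooth, supported in $U$ and equal to $1$ on $\mathcal O$. Then $\mu_{\mathcal O}$ and some other ergodic measure are equilibrium states of $\psi$. Both have positive central exponent, by Theorem~\ref{B}(1).
\end{proof}

\section{Proof of Theorem C}\label{s.C}

The following lemma extends the mechanism behind the phase transition in \cite{LOR}.

\begin{Lema}\label{l.path}
Let $\phi$ be smooth on $B$, and suppose that $\delta_Q$ is the only equilibrium state of $(F,\phi)$. Then for some $t\in(0,1)$, $(F,t\phi)$ has ergodic equilibrium states with central exponents of both signs. Under \eqref{D}, the same holds for $(T,t\psi)$ on $\Omega(T,\kappa)$, whenever $\psi$ is continuous and $\|T-F\|_{C^1}$ and $\sup|\psi-\phi|$ are small enough.
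\end{Lema}

\begin{proof}
For every $t\in[0,1]$, each ergodic equilibrium state has $\lambda^c<0$ or $\lambda^c>1/2$. Only the first kind occurs at $t=0$, and only the second at $t=1$. For $F$ this follows from Lemma~\ref{l.contr}. For $T$ it follows from Theorem~\ref{B}(1) and the compactness of $\{t\phi:0\le t\le1\}$.

Let $I^-$ and $I^+$ be the sets of parameters at which the two kinds occur. A limit of equilibrium states with $\lambda^c<0$ has an ergodic component that is an equilibrium state with $\lambda^c\le0$, and hence with $\lambda^c<0$. So $I^-$ is closed. In the same way $I^+$ is closed. These non-empty sets cover $[0,1]$, so they intersect, necessarily at an interior point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Fix $v'\in(\log\omega,v)$. Let $b_r(y)$ be smooth and supported in $[-r,r]$, with $0\le b_r\le1$ and $b_r(0)=1$. We claim that, for small $r$, $\delta_Q$ is the only equilibrium state of $(F,v'b_r)$.

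Otherwise, along a sequence $r\to0$, there are ergodic measures other than $\delta_Q$ with free energy at least $v'$. They accumulate on a measure $\mu$ with $\lambda^c(\mu)\le0$, so $a=\mu(\{Q\})<1$. By Lemma~\ref{l.contr}, $\mu(y=0)=a$. Upper semicontinuity of entropy gives
$$v'\le h_\mu(F)+v'a\le(1-a)\log\omega+av'<v',$$
a contradiction. This proves the claim.

Apply Lemma~\ref{l.path} to $\phi=\psi=v'b_r$. This gives the required potentials for $F$ and for $T$. Since they depend only on $y$, it also gives one for $G$.

Finally, take $\phi=\log|c|$. As noted in the proof of Proposition~\ref{p.exc}, its only equilibrium state for $F$ is $\delta_Q$. Apply Lemma~\ref{l.path} with $\psi=\log\|DT|_{E^c}\|=\phi+o(1)$. The central exponent of any equilibrium state of $t\psi$ is a subgradient of the convex function $t\mapsto P_{top}(T,t\psi)$. At the parameter given by the lemma there are subgradients of both signs, so the function is not differentiable there.
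\end{proof}

\end{document}
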